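\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\Forb}{\mathrm{Forb}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}{Example}

\begin{document}
\begin{frontmatter}

\title{A classification of ultrahomogeneous vertex-coloured graphs and the cores of IH-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lachlan--Woodrow theorem to graphs with any finite number of vertex colours. Apart from three sporadic summands, and up to complementation within and between colour classes, every minimal forbidden subgraph of a countable ultrahomogeneous coloured graph is complete, is null, or has at most four vertices. Hence these graphs are finitely bounded, countable in number, and can be listed effectively. The list is explicit when the colour classes are primitive. It follows that, up to homomorphic equivalence, there are only countably many countable IH-homogeneous graphs with finitely many named vertices.
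\end{abstract}

\end{frontmatter}

\section{Introduction}

A relational structure is \emph{ultrahomogeneous} if each isomorphism between two of its finite substructures is induced by an automorphism. Following Cameron and Ne\v set\v ril \cite{CN} and Lockett and Truss \cite{LT1}, one may vary both the kind of map that is given and the kind of extension that is required. The largest of the resulting classes is IH, where local isomorphisms need only extend to endomorphisms.

The model for classification results in all these classes is the list of countably infinite ultrahomogeneous graphs found by Lachlan and Woodrow \cite{LW}. Aranda and Hartman \cite{AH} proved an analogue for MB-homogeneous graphs, in which local monomorphisms extend to bijective endomorphisms, and Aranda \cite{A} carried it over to the class IB. The more distant goal named in \cite{AH} is a description of the IH-homogeneous graphs up to a suitable equivalence relation.

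The arguments of \cite{AH} fix a set of vertices and sort the remaining ones by their neighbours in it. This produces a graph with coloured vertices. We will see that an IH-homogeneous graph, coloured in this way by a finite set, is homomorphically equivalent to an ultrahomogeneous coloured graph. One is thus led to an older problem, raised by Cherlin \cite{C}: classify the countable ultrahomogeneous graphs with $n$ vertex colours.

Several cases of Cherlin's problem have been solved. Heinrich, Schneider and Schweitzer \cite{HSS} settled the finite case. Jenkinson, Truss and Seidel \cite{JTS} treated graphs whose colour classes are independent sets, and Lockett and Truss \cite{LT2} extended their work to several kinds of edges between classes. For two colours, Brenner and Heinrich \cite{BH} dealt with the case where both classes are disjoint unions of cliques. Rose \cite{R} dealt with one such class together with a Rado or Henson graph, with two Rado graphs, and with two triangle-free Henson graphs. As far as we know, the problem was open even for two colours, for instance when both classes are $K_4$-free Henson graphs.

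Our main result, Theorem \ref{thm:main}, applies to any finite number of colours and makes no assumption on the classes. It says that, after removing three kinds of sporadic summands and complementing within and between classes, \emph{every minimal forbidden subgraph with at least five vertices is complete or null}. Each ultrahomogeneous coloured graph is therefore determined by finitely many forbidden subgraphs, and an algorithm lists all of these graphs (Corollary \ref{cor:effective}). For primitive classes, Theorem \ref{thm:reduced} gives the list in closed form: one forbids coloured cliques, together with certain quadruples of three-vertex graphs discovered in \cite{JTS}. Theorem \ref{thm:IH} then provides a finitely described complete invariant for IH-homogeneous graphs with named vertices, up to homomorphic equivalence.

When imprimitive classes are present, the admissible sets of forbidden subgraphs are singled out by a finite test, which we do not solve in closed form. We do not treat the version of Cherlin's problem with several kinds of edges between classes, nor do we classify IH-homogeneous graphs up to isomorphism.

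The only classification results used in the proofs are those for one colour. In Section \ref{sec:acl} we show that algebraic closure is governed by single vertices. This allows us to duplicate vertices, and in Section \ref{sec:bounds} a duplication argument determines the shape of the minimal forbidden subgraphs. Section \ref{sec:class} contains the classification and Section \ref{sec:IH} its application to IH-homogeneous graphs.

\section{Algebraic closure in ultrahomogeneous coloured graphs}\label{sec:acl}

We first collect our terminology.

\begin{definition}~
\begin{enumerate}
\item A \emph{coloured graph} is a simple graph whose vertices are partitioned into finitely many named \emph{classes}, or colours. Embeddings preserve colours, subgraphs are induced, and countable includes finite. The \emph{value} of a pair of distinct vertices is ``edge'' or ``nonedge''. The \emph{pattern} of $v$ over a set $A\not\ni v$ is the list of values of the pairs $va$ with $a\in A$.
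\item A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them, and \emph{splits} a set if it distinguishes two of its elements. Two vertices are \emph{twins} if they have the same colour and no vertex distinguishes them. A coloured graph is \emph{uniform} if any two vertices of the same colour are twins.
\item Two coloured graphs are \emph{equivalent} if one is obtained from the other by exchanging edges and nonedges within some classes and between some pairs of classes. This changes neither automorphisms nor local isomorphisms. Two classes are \emph{trivially joined} if all pairs between them have the same value.
\item $\Age(\Gamma)$ is the class of finite graphs that embed in $\Gamma$, and $\Forb(\mathcal F)$ is the class of finite graphs that embed no member of $\mathcal F$. A \emph{bound} of $\Gamma$ is a finite graph in the colours of $\Gamma$ that does not embed in $\Gamma$, although all its proper subgraphs do.
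\item For finite $A\subseteq\Gamma$, let $\Aut(\Gamma/A)$ be the pointwise stabiliser of $A$. Vertices, tuples, subsets or partitions are \emph{conjugate over $A$} if they lie in one orbit of this group, and \emph{algebraic over $A$} if their orbit is finite. We write $\Gamma_A$ for $\Gamma\setminus A$ with the colouring refined by patterns over $A$. Its classes are the \emph{classes over $A$}.
\end{enumerate}
\end{definition}

Throughout, $\Gamma$ is a countable ultrahomogeneous coloured graph, and ``embeds'' means ``embeds in $\Gamma$''. Each $\Gamma_A$ is again ultrahomogeneous, and its classes are orbits of $\Aut(\Gamma/A)$. We constantly use the \emph{two-orbit rule}: for classes $X,Y$, possibly equal, there are at most two orbits of pairs $(x,y)\in X\times Y$ with $x\neq y$.

By Fra\"iss\'e's theorem, countable ultrahomogeneous coloured graphs correspond, through their ages, to hereditary classes with the amalgamation property. It suffices to check amalgamation for one-vertex extensions $A+x$ and $A+y$ of a possibly empty graph $A$. Amalgamation is \emph{strong} if $x$ and $y$ can always be kept distinct.

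Every class of $\Gamma$ induces an ultrahomogeneous graph, so the following theorem applies to it.

\begin{theorem}[Gardiner \cite{G}, Lachlan and Woodrow \cite{LW}]\label{thm:LW}
Up to complement, a countable ultrahomogeneous graph is one of the following:
\begin{enumerate}
\item a disjoint union $sK_k$ of cliques, where $1\le s,k\le\omega$;
\item the Rado graph, or the universal $K_m$-free Henson graph for some $m\geq3$;
\item the cycle $C_5$ or the $3\times3$ rook's graph $K_3\square K_3$.
\end{enumerate}
\end{theorem}

We call classes of the first kind \emph{plain}. Classes of the second kind, and their vertices, are \emph{rich}. We need some standard consequences of the extension axioms for a rich graph $X$.
\begin{enumerate}
\item[(R1)] The age of $X$ has strong amalgamation. The neighbours of a vertex induce an infinite graph that is rich, complete or null, and so do its non-neighbours. If $X$ has an infinite clique, the neighbours induce a rich graph.
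\item[(R2)] $X$ has no twins. Both $X$ and its complement are connected, and remain so when a vertex is deleted.
\item[(R3)] $X$ is not a union of finitely many complete and null subgraphs, since $X$ or its complement embeds all finite triangle-free graphs.
\end{enumerate}

A class is \emph{imprimitive} if, up to complement, it is $sK_k$ with $s,k\geq2$. Its \emph{blocks} are then the $s$ copies of $K_k$. All other classes are \emph{primitive}, and their blocks are the singletons. We write $[x]$ for the block of $x$. The only invariant equivalence relations on a class are equality, the partition into blocks, and the universal relation. In a plain class, every finite partial permutation of the blocks is induced by an automorphism. No vertex splits a block of its own class.

\begin{lemma}\label{lem:split}
Suppose that $y$ splits a block of the class $X$. Then all blocks of $X$ are conjugate over $y$, and every vertex in the class of $y$ splits every block of $X$. Either the blocks have size two, or $y$ has infinitely many neighbours and infinitely many non-neighbours in each.
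\end{lemma}
\begin{proof}
Each vertex of $X$ is conjugate over $y$ to a vertex of the split block. This gives the first assertion.

Suppose that the blocks have size $k\geq3$ and that the smaller part of a block, say the set of neighbours of $y$, has finite size $m$. Then $k\geq m+2$. Take two blocks $\beta,\gamma$. Some automorphism fixes $N(y)\cap\beta$ pointwise and maps $N(y)\cap\gamma$ to a subset of $\gamma$ obtained from it by exchanging one vertex. Let $y'$ be the image of $y$. Both blocks contain a common non-neighbour of $y$ and $y'$, so they are conjugate over $\{y,y'\}$. But $y$ and $y'$ have the same neighbours in $\beta$ and not in $\gamma$.
\end{proof}

Two distinct classes $X,Y$, each with at least two blocks, are \emph{linked} if there is an $\Aut(\Gamma)$-invariant bijection between their sets of blocks. The two orbits on $X\times Y$ then consist of the pairs in matched blocks and the pairs in unmatched blocks. So neither class splits the blocks of the other. Moreover, $\Aut(\Gamma)$ is 2-transitive on the blocks, and hence both classes are plain.

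\begin{lemma}\label{lem:link}
Let $X$ be plain or rich, and let $y$ lie in another class $Y$. If the neighbours or the non-neighbours of $y$ in $X$ form a union of finitely many blocks, different from $\varnothing$ and $X$, then $X$ and $Y$ are linked.
\end{lemma}
\begin{proof}
After complementation, the neighbours of $y$ make up a set $S(y)$ of $m$ blocks, where $m$ is finite and $X$ has at least $2m$ blocks. For each $j<m$ some $y'\in Y$ satisfies $|S(y)\cap S(y')|=j$. The two-orbit rule gives $m\le2$.

Suppose that $m=2$. The two orbits of pairs in $Y$ then correspond to $j=0$ and $j=1$. If $X$ is plain, all pairs of blocks occur as sets $S(y)$. Three pairs forming a triangle and three pairs forming a star give isomorphic triples in $Y$ that are not conjugate. If $X$ is rich, the sets $S(y)$ are the edges of $X$ or of its complement. Two disjoint edges can span a path or a matching, which gives a third orbit of pairs in $Y$.

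Thus $m=1$, and $S$ is an equivariant map from $Y$ onto the set of blocks of $X$. These are permuted primitively, so their preimages are the blocks of $Y$.
\end{proof}

Call a class \emph{sporadic} if it is $C_5$ or $K_3\square K_3$, or if it is finite and some vertex splits one of its blocks. Let $W$ be the Wagner graph, with vertex set $\mathbb Z_8$ and $i$ adjacent to $i\pm1$ and $i+4$, coloured by parity. For finite $\Gamma$, the next proposition is contained in \cite{HSS}.

\begin{proposition}\label{prop:sporadic}
$\Gamma$ is equivalent to a disjoint union, in which different summands use different colours, of copies of $C_5$, $K_3\square K_3$ and $W$ and a possibly empty ultrahomogeneous graph without sporadic classes.
\end{proposition}
\begin{proof}
Suppose that a class $X$ isomorphic to $C_5$ or $K_3\square K_3$ is split by an outside vertex. The two parts are ultrahomogeneous graphs, and their sizes divide $|\Aut(X)|$, which is $10$ or $72$. So $X=K_3\square K_3$ and the sizes are $1,8$ or $3,6$. The larger part is then an irregular graph, a prism or a hexagon, and none of these is ultrahomogeneous.

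Now let $X$ be finite, with blocks split by the class $Y$. By Lemma \ref{lem:split} the blocks have size two. Every transversal of the blocks is the neighbourhood in $X$ of a vertex of $Y$. Two transversals can differ in any number of blocks, so by the two-orbit rule there are just two blocks, and $Y$ is in bijection with the four transversals. Hence $X\cup Y$ is equivalent to $W$, and the roles of $X$ and $Y$ are symmetric.

Let $Z$ be a third class. It does not split the blocks of $X$, since otherwise it too would be in bijection with the transversals, giving three orbits on $Y\times Z$. Likewise it does not split those of $Y$. Suppose that $Z$ is not trivially joined to $X$. By Lemma \ref{lem:link} it is linked to $X$. As $X$ and $Y$ are not linked, the same lemma shows that $Z$ is trivially joined to $Y$. Over a vertex of $Z$, the set $Y$ is therefore one class and each block of $X$ is fixed. Two transversals can differ in the first block only, in the second only, or in both, against the two-orbit rule.
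\end{proof}

We next check that naming vertices creates no new blocks.

\begin{lemma}\label{lem:rich}
If $X$ is rich and $A$ is finite, then every class over $A$ contained in $X$ is rich, complete or null.
\end{lemma}
\begin{proof}
By induction and (R1), we may assume that $A=\{a\}$ with $a\notin X$. After complementation the class in question is $X'=N(a)\cap X$. It is infinite by Lemma \ref{lem:link}. Suppose that it is imprimitive. Complementing $X$ if necessary, we have $X'\cong sK_k$ with $s,k\geq2$.

If $k$ is finite, then $s=\omega$, so $X$ is a Rado or Henson graph. Take three blocks $\beta_1,\beta_2,\beta_3$ of $X'$. Some $w\in X$ has exactly one neighbour in each of $\beta_1,\beta_2$. Some $w'\in X$ has one neighbour in each of $\beta_2,\beta_3$ and none in $\beta_1$. Both lie in the class $X\setminus X'$ of $\Gamma_a$, which contradicts Lemma \ref{lem:split}.

If $k=\omega$, then $X$ embeds every finite graph without an independent triple. Take $x,z_1,z_2,z_1',z_2'\in X$, pairwise adjacent except that $z_1\not\sim z_1'$ and $z_2\not\sim z_2'$. All triangles of $X$ are conjugate, so we may assume that $x,z_1,z_2\in N(a)$ and that $x,z_1',z_2'\in N(a')$ for a conjugate $a'$ of $a$. Neither $N(a)\cap X$ nor $N(a')\cap X$ contains a three-vertex path. Hence
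\[
z_i\in P:=X'\setminus N(a'),\qquad z_i'\in Q:=(X\setminus X')\cap N(a').
\]
The nonedge $z_1z_1'$ and the edge $z_2z_1'$ both have a common neighbour in $X'\cap N(a')$. By the two-orbit rule over $\{a,a'\}$, so does every pair in $P\times Q$. Since $a'$ splits the block of $X'$ containing $x$, Lemma \ref{lem:split} gives $z\in P$ in another block. Let $x^*\in X'\cap N(a')$ be adjacent to $z$ and $z_1'$. Then $x^*$ lies in the block of $z$, so $x^*,z_1',x$ is a path in $N(a')\cap X$, a contradiction.
\end{proof}

Consequently, if $X$ is plain or rich, then so is each class $X'\subseteq X$ over a finite set. If $X'$ meets at least two blocks of $X$, its blocks are the nonempty traces of the blocks of $X$.

\begin{proposition}\label{prop:acl}
A block that is algebraic over a nonempty finite set $A$ is algebraic over a single vertex of $A$.
\end{proposition}
\begin{proof}
Suppose that $A$ is minimal such that the block $\beta$ of $X$ is algebraic over $A$, and that $|A|\geq2$. Then $X$ has infinitely many blocks and $\beta\cap A=\varnothing$. Fix $x\in\beta$ and distinct $a,b\in A$. Pass to $\Gamma_{A\setminus\{a,b\}}$, replacing $X$ by the class of $x$ and $\beta$ by its trace. We may thus assume that $A=\{a,b\}$.

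Let $X_a$ and $X_b$ be the classes of $x$ over $a$ and over $b$. Each meets infinitely many blocks, while $X_a\cap X_b$ meets finitely many. It follows that $b\notin X_a$, and by Lemma \ref{lem:split} that $b$ splits no block of $X_a$. By Lemma \ref{lem:link}, $X_a$ is linked in $\Gamma_a$ to the class $B$ of $b$. The same holds with $a$ and $b$ exchanged. So $X_a$, $X_b$ and $B$ are plain, and
\[
X_a\cap X_b=\beta\cap X_a=\beta\cap X_b .
\]
In particular, $\Aut(\Gamma/A)$ fixes $\beta$, and either both or neither of $a,b$ split $\beta$.

\emph{Case 1: both split $\beta$.} The classes $X_a\cap X_b$ and $X\setminus(X_a\cup X_b)$ over $A$ meet $\beta$, so they lie inside $\beta$. Hence $X_b=(X\setminus X_a)\triangle\beta$. For any other block $\gamma$, some automorphism fixes $b$ and maps $\beta$ to $\gamma$. It maps $X_a$ to $X_a\triangle\beta\triangle\gamma$. All blocks are also conjugate over $a$, so the orbit of the set $X_a$ is closed under symmetric difference with any two blocks. Thus there are conjugates of $a$ whose neighbourhoods in $X$ differ from that of $a$ on exactly $2$, $4$ and $6$ blocks, against the two-orbit rule.

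\emph{Case 2: $X$ is rich.} Here $\beta=\{x\}$, and $X_a,X_b$ are complete or null by Lemma \ref{lem:rich}. By (R3), the class $Z=X\setminus(X_a\cup\{a\})$ over $a$ is not plain. So $b\notin Z$, and hence $b\notin X$. Symmetrically $a\notin X$. We may assume that $X_b$ is complete.

For $b'\in B$, let $m(b')\in X_a$ be the vertex matched with the block of $b'$, so that $m(b)=x$. By (R2), the pairs $(z,b')$ with $z\sim m(b')$ form a nonempty proper subset of $Z\times B$. This subset is invariant over $a$, so it is a single orbit. Thus all neighbours of $x$ in $Z$ are conjugate over $A$. They include $X_b\setminus\{x\}$, so they all lie in $X_b$. Now $N(x)\cap X\subseteq X_a\cup X_b$, which contradicts (R1) and (R3).

\emph{Case 3: $X$ is plain and neither vertex splits $\beta$.} Here $X_a\cap X_b=\beta$. We have $a\notin X$, since otherwise $X_b\subseteq\beta\cup[a]$, and similarly $b\notin X$. Both $X_a$ and $X\setminus X_a$ consist of infinitely many blocks. For a conjugate $c$ of $a$, let $T(c)$ be the corresponding conjugate of $X_a$. By permuting blocks we find $c$ such that $T(c)$ contains two blocks of $X_a$, misses two blocks of $X_a$, and contains two blocks outside $X_a$. No such $c$ equals $a$ or $b$.

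Choose two blocks in $X_b\setminus\beta$. Over $a$ we can permute finitely many blocks inside $X_a$, and outside $X_a$, as we wish. So $c$ has conjugates $c_1,c_2$ over $a$ such that both $T(c_i)$ contain the two chosen blocks, while $\beta\subseteq T(c_1)$ and $\beta\cap T(c_2)=\varnothing$. Since $T(c_i)\cap X_b$ is not a single block, neither pair $(c_i,b)$ is conjugate to $(a,b)$. Hence $c_1b$ and $c_2b$ have the same value, and $c_1,c_2$ are conjugate over $A$. This is impossible, because $\Aut(\Gamma/A)$ fixes $\beta$.
\end{proof}

\begin{corollary}\label{cor:acl}
Let $A$ be finite.
\begin{enumerate}
\item If $X$ has infinitely many blocks and its block $\beta$ is algebraic over $A$, then $A$ meets $\beta$ or a block matched with $\beta$ in a linked class.
\item If $x\notin A$ is rich or lies in an infinite block, then $x$ is not algebraic over $A$.
\end{enumerate}
\end{corollary}
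\begin{proof}
In (1), $\beta$ is algebraic over some $a\in A$. If $a\in X$, then $a\in\beta$. Otherwise Lemmas \ref{lem:split} and \ref{lem:link} apply. This also proves (2) for rich vertices.

If $[x]$ is infinite, choose $z\in[x]\setminus(A\cup\{x\})$. In $\Gamma_z$, the set $[x]\setminus\{z\}$ is a class with singleton blocks. Were $x$ algebraic over $A$, by (1) some vertex would distinguish $x$ from the rest of this class. That contradicts Lemma \ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\beta,\gamma$ be blocks of a plain class $X$, and let $A$ be a minimal finite set over which they are not conjugate. Then $|A|\le2$. If $X$ has finitely many blocks and is not sporadic, then $|A|=1$.
\end{lemma}
\begin{proof}
Assume that $|A|\geq2$, so that $A$ misses $\beta\cup\gamma$. Let $P,Q\subseteq\{0,1\}^A$ be the sets of patterns that occur in $\beta$ and in $\gamma$. They are disjoint, but become equal when any one coordinate is deleted. So changing one coordinate takes $P$ into $Q$ and $Q$ into $P$. Hence $P$ and $Q$ are the two parity classes of the cube. It follows that every $a\in A$ splits the blocks, and that every block is conjugate over $A$ to $\beta$ or $\gamma$. Therefore
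\begin{equation}\label{eq:parity}
\text{two vertices of one block differ on an even number of elements of $A$.}
\end{equation}
For a vertex $c$ that splits the blocks, let $\pi(c)$ be the resulting partition of $X$ into half-blocks.

Suppose that $|A|\geq3$, and fix $c\in A$. Since $|P|\geq4$, the blocks are infinite by Lemma \ref{lem:split}, and $\pi(c)$ is not an invariant partition. So the relation $\pi(c')=\pi(c'')$ on the class of $c$ is either equality or the partition into blocks. By \eqref{eq:parity}, $\Aut(\Gamma/A\setminus\{c\})$ fixes $\pi(c)$, and hence fixes $[c]$. In the case of equality it fixes $c$, and then $[c]$ is finite by Corollary \ref{cor:acl}. In both cases $\pi$ takes finitely many values on $[c]$. By Proposition \ref{prop:acl}, $\pi(c)$ is therefore algebraic over a single $a\in A\setminus\{c\}$.

As $|A|\geq3$, the vertex $c$ splits the infinite set $\beta\cap N(a)$. The conjugates of $\pi(c)$ over $a$ thus cut this set into finitely many pieces, and into at least two. This is impossible, since all pairs of distinct vertices of $\beta\cap N(a)$ are conjugate over $a$.

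Now let $A=\{a,b\}$, and suppose that $X$ has finitely many blocks and is not sporadic. Then the blocks are infinite, and the argument just given shows that $\pi(a)$ has infinitely many conjugates. By \eqref{eq:parity}, $\pi(a)=\pi(b)$. Let $D(a,b)$ be the set of blocks in which $a$ and $b$ have the same neighbours. It contains exactly one of $\beta,\gamma$. The automorphisms fixing every block form a subgroup of finite index, so $(a,b)$ has a conjugate $(a_1,b_1)$ with
\[
D(a_1,b_1)=D(a,b),\qquad \pi(a_1)\neq\pi(a).
\]
All blocks are conjugate over $a_1$, so $b_1$ has a conjugate $b_2$ over $a_1$ with $D(a_1,b_2)\neq D(a,b)$. Note that $\pi(b_1)=\pi(a_1)=\pi(b_2)$.

Comparing values of $\pi$, we see that neither pair $(a,b_i)$ is conjugate to $(a,b)$, so these two pairs have the same value. Neither pair $(b,b_i)$ is conjugate to $(b_1,b_2)$, so these have the same value too. Hence $b_1$ and $b_2$ are conjugate over $\{a,b,a_1\}$. But the equation $D(a_1,b_i)=D(a,b)$ holds only for $i=1$.
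\end{proof}

Suppose now that $\Gamma$ has no sporadic classes. Being equal or linked is an equivalence relation on the plain classes, and we call the union of an equivalence class a \emph{bundle}. In each bundle, choose one class and identify the blocks of the others with its blocks by invariant bijections. A union of identified blocks is a \emph{fibre}. After complementation we may assume that
\begin{equation}\label{eq:normal}
\text{distinct vertices of a bundle are adjacent iff they lie in one fibre.}
\end{equation}

\begin{corollary}\label{cor:fibres}
Suppose that $\Gamma$ has no sporadic classes, and let $A$ be finite.
\begin{enumerate}
\item In a bundle with infinitely many fibres, a fibre that misses $A$ is not algebraic over $A$.
\item In a bundle with finitely many fibres, all fibres that miss $A$ are conjugate over $A$.
\item A finite class is trivially joined to every class outside its bundle.
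\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) restates Corollary \ref{cor:acl}(1), and (3) follows from Lemma \ref{lem:link}. If two fibres violate (2), consider their blocks in one class $X$. By Lemma \ref{lem:sep}, some $a\in A$ is adjacent to all of one block and to none of the other. By \eqref{eq:normal}, $a$ lies outside the bundle. Yet Lemmas \ref{lem:split} and \ref{lem:link} link its class to $X$.
\end{proof}

\section{The bounds of ultrahomogeneous coloured graphs}\label{sec:bounds}

In this section $\Gamma$ has no sporadic classes and satisfies \eqref{eq:normal}. A vertex of an abstract coloured graph is said to be rich, or to lie in a bundle, according to its colour. A bound is \emph{transversal} if it has at most one vertex in each bundle. It may have any number of rich vertices.

We write $F^{xy}$ for $F$ with the value of $xy$ changed. The following standard observation holds in every ultrahomogeneous coloured graph.

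\begin{lemma}\label{lem:flip}
If distinct vertices $x,y$ of a bound $F$ are not twins, then $F^{xy}$ embeds.
\end{lemma}
\begin{proof}
Embed $F-x$ and $F-y$ so that the embeddings agree on $F\setminus\{x,y\}$. The images of $x$ and $y$ are distinct, and the result is not a copy of $F$.
\end{proof}

\begin{proposition}\label{prop:bundle}
A bound that is not transversal has at most four vertices, or is a complete or null graph inside one bundle.
\end{proposition}
\begin{proof}
Let $x,y$ be two vertices of the bound $F$ in one bundle, and regard $A=F\setminus\{x,y\}$ as a subgraph of $\Gamma$. Choose $x',y'\in\Gamma\setminus A$, possibly equal, with the colours and patterns of $x,y$ over $A$. Let $\beta,\gamma$ be their fibres.

Suppose first that $x\sim y$ and that they are not twins. Then $\beta,\gamma$ are not conjugate over $A$, since moving $y'$ into $\beta$ would give a copy of $F$. They are conjugate over each $A\setminus\{a\}$, because $F-a$ embeds. By Lemma \ref{lem:sep}, $|A|\le2$.

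Suppose next that $x,y$ are adjacent twins. Then no other vertex of $[x']$ is conjugate to $x'$ over $A$. If $[x']$ were infinite, $x'$ would be algebraic over $A$ and one further vertex of its block, against Corollary \ref{cor:acl}. So $[x']$ is finite. If $A\subseteq[x']$, then $F$ is complete. Otherwise take $a\in A\setminus[x']$. It is not a twin of $x$, so $F^{xa}$ embeds, and there $a$ splits the block containing $x$ and $y$. By Lemma \ref{lem:split}, the blocks have size two and each is split by every vertex with the colour of $a$. Hence the subgraph $\{a,x,y\}$ of $F$ does not embed, and $|F|=3$.

Finally suppose that $x\not\sim y$. Then $\beta=\gamma$ for every choice of $x',y'$, so $\Aut(\Gamma/A)$ fixes $\beta$. If some $a\in A$ lies in $\beta$, then $x,a,y$ is a path in a bundle, and $|F|=3$. Otherwise Corollary \ref{cor:fibres} shows that there are finitely many fibres and that $A$ meets all of them except $\beta$. Take $x$, $y$ and one vertex of $A$ from each other fibre. This independent set has more vertices than there are fibres, so it is all of $F$.
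\end{proof}

The \emph{distance} between two vertices of the same colour in a bound is the number of vertices of the bound that distinguish them.

\begin{lemma}\label{lem:one}
Let $c,c'$ be vertices of colour $C$ in a bound $F$, distinguished by exactly one vertex $v$. Then $C$ is plain. If $v$ is rich, then $c\sim c'$ and $C$ has infinitely many blocks.
\end{lemma}
\begin{proof}
Put $E=F\setminus\{c,c',v\}$ and regard $E\cup\{v\}$ as a subgraph of $\Gamma$. Let $C'\subseteq C$ be the class over $E$ with the common pattern of $c$ and $c'$. Since $F-c$ and $F-c'$ embed, $v$ divides $C'\setminus\{v\}$ into two nonempty parts. All pairs between the parts have the value opposite to that of $cc'$. Since $F-v$ embeds, the value of $cc'$ also occurs in $C'$. So $C'$ is not complete or null, and by (R2) it is not rich. By Lemma \ref{lem:rich}, $C$ is plain.

Now let $v$ be rich. The class $C'$ is a disjoint union of at least two cliques, so its complement is connected. Hence the pairs between the parts are nonedges, and $c\sim c'$. Two fibres that meet different parts are not conjugate over $E\cup\{v\}$. They also miss this set, because no vertex of $E$ splits $C'$. By Corollary \ref{cor:fibres}(2), there are infinitely many fibres.
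\end{proof}

We come to the central step.

\begin{theorem}\label{thm:uniform}
Every transversal bound is uniform.
\end{theorem}
\begin{proof}
Suppose not. Among all transversal bounds, choose $F$ and two vertices $x,y\in F$ of the same colour $X$ at the least possible positive distance $d$. The class $X$ is rich, so $d\geq2$ by Lemma \ref{lem:one}. Complementing $X$ if necessary, we have $x\not\sim y$. Write
\[
F=E\cup D\cup\{x,y\},
\]
where $D$ consists of the $d$ vertices that distinguish $x$ and $y$, and $E$ is the rest. Let $p$ and $q$ be the patterns of $x$ and $y$ over $E\cup D$. They agree on $E$ and are opposite on $D$.

\begin{claim}\label{clm:double}
Let $S\subseteq\Gamma$ be a copy of $F-y$ or of $F^{xy}$, and let $U\subseteq D$. There is a set $U'=\{c':c\in U\}$ of new vertices of $\Gamma$ with the following properties.
\begin{enumerate}
\item Each $c'$ is a twin of $c$ in $S\cup U'$.
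\item Let $H$ be obtained from a subgraph of $S\cup U'$ containing $U\cup U'$ by adding a vertex $v$ of colour $X$ that distinguishes every pair $c,c'$. Then every bound contained in $H$ contains $v$, contains at most one vertex of each pair $c,c'$, and is transversal.
\end{enumerate}
\end{claim}
\begin{proof}
We choose the vertices $c'$ in turn, each conjugate to $c$ over all the other vertices present at that stage. This ensures (1). If $c$ is rich, such a $c'\neq c$ exists by Corollary \ref{cor:acl}. Suppose that $c$ lies in a bundle with finitely many fibres. Its class is not trivially joined to $X$, so it is infinite by Corollary \ref{cor:fibres}(3). Then $[c]$ is infinite and Corollary \ref{cor:acl} applies again. If the bundle has infinitely many fibres, we note that $c$ is its only vertex present, and use Corollary \ref{cor:fibres}(1) to take $c'$ in another fibre. In that case $c\not\sim c'$.

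A bound in $H$ contains $v$, since $H-v$ embeds. If it contained a pair $c,c'$, then $v$ alone would distinguish them. This is excluded by Lemma \ref{lem:one} and our choice of $c'$. As $F$ is transversal, so is the bound.
\end{proof}

Call $B\subseteq D$ \emph{$p$-good} if both of the following graphs embed, the added vertices having colour $X$:
\begin{enumerate}
\item[(i)] $E\cup D$ together with a vertex that has pattern $p$ on $B$ and $q$ elsewhere;
\item[(ii)] $E\cup B$ together with two nonadjacent vertices of pattern $p$.
\end{enumerate}
Define \emph{$q$-good} by exchanging $p$ and $q$.

\begin{claim}\label{clm:good}
Every subset of $D$ is $p$-good and $q$-good.
\end{claim}
\begin{proof}
By symmetry it suffices to treat $p$. We use induction on $|B|$. For $B=\varnothing$, both graphs are proper subgraphs of $F$. Otherwise choose $b\in B$, embed $F-y$, and apply Claim \ref{clm:double} with $U=B\setminus\{b\}$. Form a graph $H$ on
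\[
E\cup(D\setminus\{b\})\cup U'\cup\{x,v\},
\]
where $v$ has colour $X$, pattern $q$ on $E\cup(D\setminus\{b\})$ and pattern $p$ on $U'$, and $v\not\sim x$. Here patterns are transferred to $U'$ along $c\mapsto c'$.

Suppose that $H$ contains a bound $F'$. The set $B_0=\{c\in U:c'\in F'\}$ is $p$-good by induction. If $x\notin F'$, then replacing each $c'$ by $c$ embeds $F'$ in graph (i) for $B_0$. If $x\in F'$, then only vertices of $D\setminus\{b\}$ distinguish $x$ and $v$. By the minimality of $d$, the bound $F'$ contains none of these, so it embeds in graph (ii) for $B_0$. Both conclusions are absurd. Hence $H$ embeds.

By ultrahomogeneity we can realise $v$ in $\Gamma$ over the given copy of $H-v$, and by Corollary \ref{cor:acl} we can take $v\neq b$. If $vb$ had the value prescribed by $q$, then $E\cup D\cup\{x,v\}$ would be a copy of $F$. So it has the value prescribed by $p$. Using $U'\cup\{b\}$ as a copy of $B$, we obtain graph (i) from $v$, and graph (ii) from $x$ and $v$.
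\end{proof}

Now embed $F^{xy}$, in which $x\sim y$. Choose $b\in D$ and apply Claim \ref{clm:double} with $U=D\setminus\{b\}$. Form a graph $H$ on
\[
E\cup U\cup U'\cup\{x,y,v\},
\]
where $v$ has colour $X$, pattern $q$ on $E\cup U$ and pattern $p$ on $U'$, and is adjacent to neither $x$ nor $y$.

This graph does not embed. Otherwise we could realise $v\neq b$ as before. According to the value of $vb$, either $E\cup D\cup\{x,v\}$ or $E\cup U'\cup\{b,v,y\}$ would be a copy of $F$.

So $H$ contains a bound $F'$. It is transversal, contains $v$, and has at most $d-1$ vertices in $U\cup U'$. If it contains neither $x$ nor $y$, it embeds in one of the graphs (i). If it contains exactly one of them, that vertex is at distance less than $d$ from $v$, and hence is a twin of $v$. Then $F'$ embeds in one of the graphs (ii), for $p$ or for $q$. Both possibilities contradict Claim \ref{clm:good}.

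Thus $x,y\in F'$. The distances from $v$ to $x$ and to $y$ are $1+|F'\cap U|$ and $1+|F'\cap U'|$. Both are positive, and their sum is at most $d+1<2d$. This contradicts the choice of $d$.
\end{proof}

\section{Ultrahomogeneous coloured graphs}\label{sec:class}

We now use Theorem \ref{thm:uniform} to obtain the classification. Call $\Gamma$ \emph{reduced} if its classes are infinite and primitive and no two are linked. By Corollary \ref{cor:acl}, this is the same as having primitive classes and an age with strong amalgamation. Together with Lemma \ref{lem:rich}, this shows that $\Gamma_A$ is reduced whenever $\Gamma$ is.

\begin{definition}~
\begin{enumerate}
\item Two uniform graphs \emph{clash} at the colours $i,j$, possibly equal, if one has an edge and the other a nonedge whose ends have these colours.
\item Take vertices $x,y,a,b$ of four different colours and give values to $xa$, $xb$, $ya$ and $yb$. Complete the triples $xya$ and $xyb$ using opposite values of $xy$, and the triples $abx$ and $aby$ using opposite values of $ab$. The four resulting graphs form a \emph{quartet}.
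\end{enumerate}
\end{definition}

These are the omission quartets of \cite{JTS}, where their role was established for graphs with null classes.

\begin{lemma}\label{lem:reduced}
Let $\Gamma$ be reduced.
\begin{enumerate}
\item Every bound $F$ is uniform, and $F^{xy}$ embeds for all distinct $x,y\in F$.
\item No two bounds clash at $i,i$.
\item If two opposite patterns over a pair $\{u,w\}$ occur in a class $Z$, then so does a third pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Strong amalgamation shows that $F^{xy}$ embeds. If $x,y$ belong to one complete or null class, it follows that $F=\{x,y\}$. All other bounds are transversal, and Theorem \ref{thm:uniform} applies.

(2) Let $x,y$ be adjacent twins in $F$ and nonadjacent twins in $F'$, of colour $i$ in both. Embed $F-y$ and $F'-y$ with the same image of $x$. Another conjugate of $x$ over the remaining vertices completes a copy of $F$ or $F'$.

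(3) Suppose that just the two opposite patterns occur. Then any two conjugates of $w$ over $u$ are distinguished by no vertex of $Z$. If $w\in Z$, the graph $Z$ has twins and is neither complete nor null, against (R2). If $w\notin Z$, primitivity implies that all vertices in the class of $w$ have the same neighbours in $Z$. The two classes are then trivially joined, although $w$ splits $Z$.
\end{proof}

Consider a coloured set $C\cup\{x,y,a,b\}$ in which all pairs except $xy$ and $ab$ have values. A subset is \emph{realisable} if its missing values can be chosen so that it embeds. Call the configuration an \emph{obstruction} if it is not realisable, but becomes so on deleting any one of $x,y,a,b$.

When $\Gamma$ is reduced, strong amalgamation shows that in an obstruction $C\cup\{x,y,a\}$ and $C\cup\{x,y,b\}$ each admit exactly one value of $xy$, and these values are opposite. The same holds for $ab$ in $C\cup\{a,b,x\}$ and $C\cup\{a,b,y\}$.

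\begin{lemma}\label{lem:obstruction}
If $\Gamma$ is reduced and $C\cup\{x,y,a,b\}$ is an obstruction, then so is $\{x,y,a,b\}$.
\end{lemma}
\begin{proof}
We delete the vertices of $C$ one at a time. Embedding $C\setminus\{c\}$ and passing to $\Gamma_{C\setminus\{c\}}$, we may assume that $C=\{c\}$. Suppose that $\{x,y,a,b\}$ is realisable, and fix values of $xy$ and $ab$ that witness this. We denote subgraphs of the resulting five-vertex graph by listing their vertices. After exchanging $a$ with $b$ and $x$ with $y$ if necessary,
\[
cxyb,\ cyab\ \text{ embed},\qquad cxya,\ cxab,\ (cxyb)^{xy},\ (cyab)^{ab}\ \text{ do not}.
\]
All triples embed, so $cxya$ and $cxab$ are bounds. The situation is symmetric under the simultaneous exchange $x\leftrightarrow a$, $y\leftrightarrow b$.

Consider the patterns over $\{y,b\}$ in the class of $c$. The pattern of $c$ occurs. So does one with $cy$ changed, because $(cxya)^{cy}$ embeds. By Lemma \ref{lem:reduced}(3), $(cyb)^{cy}$ or $(cyb)^{cb}$ embeds. By symmetry we assume the latter.

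Now work in $\Gamma_y$ and consider the patterns over $\{c,a\}$ in the class of $b$. The pattern of $b$ occurs, and so does one with $cb$ changed, but the one with only $ab$ changed does not. By Lemma \ref{lem:reduced}(3), $(cyab)^{cb}$ embeds. The triple $(cya)^{ca}$ embeds as a subgraph of $(cxya)^{ca}$, so the same argument for the class of $a$ over $\{c,b\}$ shows that $(cyab)^{ca}$ embeds. By Lemma \ref{lem:reduced}(1), $(cxab)^{cb}$ and $(cxab)^{ca}$ embed too.

Replace $c$ by two copies, $c_1$ with $cb$ changed and $c_2$ with $ca$ changed. By Lemma \ref{lem:reduced}(2), we can give $c_1c_2$ a value that occurs in no bound between vertices of this colour. Then $c_1c_2abx$ and $c_1c_2aby$ contain no bound, so they embed. Any strong amalgam of these graphs contains a copy of $cxya$ through $c_1$ or a copy of $(cxyb)^{xy}$ through $c_2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:reduced}
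The reduced ultrahomogeneous coloured graphs are exactly the Fra\"iss\'e limits of the classes $\Forb(\mathcal F)$, where $\mathcal F$ is a set of uniform graphs with at least two vertices each, satisfying the following condition. Whenever two members clash at $i,j$, they are the triples $xya$ and $xyb$ of a quartet contained in $\mathcal F$, with $x,y$ of colours $i,j$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be such a set, and let $A+x$ and $A+y$ belong to $\Forb(\mathcal F)$. If each value of $xy$ creates a member of $\mathcal F$, these members clash. They are then triples $xya$ and $xyb$ of a quartet, with $a,b\in A$. Whatever the value of $ab$ is, one of $abx$ and $aby$ belongs to $\mathcal F$, a contradiction. So $\Forb(\mathcal F)$ has strong amalgamation. The classes of its limit are primitive, because an imprimitive class has a non-uniform bound, namely the three-vertex path or its complement.

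Conversely, let $\Gamma$ be reduced and let $\mathcal F$ be its set of bounds. Suppose that $F=A\cup\{x,y\}$ and $F'=B\cup\{x,y\}$ are bounds that give opposite values to $xy$. Take $A=\{a_1,a_2,\ldots\}$ and $B=\{b_1,b_2,\ldots\}$ disjoint. We try to give values to the pairs $a_rb_s$ in lexicographic order, so that $R+x$ and $R+y$ both embed, where
\[
R=\{a_1,\ldots,a_r,b_1,\ldots,b_s\}.
\]
At each step, strong amalgamation provides a value that works for $x$ and a value that works for $y$. The process cannot be completed, since a strong amalgam of $(A\cup B)+x$ and $(A\cup B)+y$ would contain $F$ or $F'$. So at some pair $ab=a_rb_s$ no value works for both. Then $R\cup\{x,y\}$ is an obstruction, and by Lemma \ref{lem:obstruction} so is $\{x,y,a,b\}$.

Each of the four triples in this obstruction has exactly one forbidden completion. These completions are bounds, since all their pairs embed. As $F^{xy}$ embeds, the forbidden completion of $xya$ is the one inside $F$, so it equals $F$. Likewise $F'$ is the forbidden completion of $xyb$.

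It remains to check that the four colours differ. By Lemma \ref{lem:reduced}(2), $x,y$ have different colours, and so do $a,b$. By symmetry, suppose that $x$ and $a$ have the same colour. Since the bounds $xya$ and $abx$ are uniform, the bounds $xyb$ and $aby$ forbid two opposite patterns over $\{y,b\}$ in that class. The other two patterns occur by Lemma \ref{lem:reduced}(1). This contradicts Lemma \ref{lem:reduced}(3).
\end{proof}

With at most three colours there are no quartets, and up to equivalence $\mathcal F$ is an arbitrary set of coloured cliques with at least two vertices each.

Theorem \ref{thm:reduced} accounts for all graphs with primitive classes. In such a graph a bundle consists of null classes joined by perfect matchings. The finite bundles split off as summands by Corollary \ref{cor:fibres}(3). By the two-orbit rule, each infinite bundle arises, up to equivalence, by duplicating one class together with its edges to the other bundles and the rich classes.

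We can now treat the general case.

\begin{theorem}\label{thm:main}
Every countable ultrahomogeneous coloured graph is equivalent to a disjoint union, in which different summands use different colours, of
\begin{enumerate}
\item copies of $C_5$, $K_3\square K_3$ and $W$, and
\item a possibly empty ultrahomogeneous coloured graph in which every bound with at least five vertices is complete or null.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:sporadic} we may assume that $\Gamma$ has no sporadic classes and satisfies \eqref{eq:normal}. Let $\mathcal C$ consist of the members of $\Age(\Gamma)$ that use only infinite classes, meet each bundle with infinitely many fibres in an independent set, and meet each other bundle in a clique.

We claim that $\mathcal C$ has strong amalgamation. Embed $A+x$ and $A+y$ from $\mathcal C$ over a common copy of $A$. By Corollaries \ref{cor:acl} and \ref{cor:fibres}, $y$ is not algebraic over $A$. This suffices unless $x,y$ lie in one bundle. If that bundle has infinitely many fibres, we can move the fibre of $y$ away from $x$. If it has finitely many, then either $A$ meets the bundle and $x,y$ already share a fibre, or Corollary \ref{cor:fibres}(2) lets us move $y$ into the fibre of $x$. The block of $y$ is then infinite. By Corollary \ref{cor:acl}, applied over $A$ and another vertex of this block, we can also arrange that $y\neq x$. This proves the claim.

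The classes of the Fra\"iss\'e limit $\Delta$ of $\mathcal C$ are rich, complete or null, so $\Delta$ is reduced. Let $F$ be a transversal bound of $\Gamma$ with at least four vertices. By Lemma \ref{lem:flip} and Corollary \ref{cor:fibres}(3), it uses no finite class. Hence it is a bound of $\Delta$. By Theorem \ref{thm:reduced}, these bounds are uniform and no two of them clash.

Complement each pair of colours $i,j$, possibly equal, at which one of these bounds has a nonedge. They all become complete, and nothing changes inside a bundle. The remaining bounds with at least five vertices are complete or null by Proposition \ref{prop:bundle}.
\end{proof}

\begin{example}
The number five cannot be lowered (compare \cite{BH}). Consider the finite graphs with two classes, each a disjoint union of cliques, in which an edge of one class and an edge of the other are always joined by an even number of edges. They form an amalgamation class. Two new vertices of the same colour are joined exactly when they have a common neighbour of that colour. For new vertices of different colours, all parity conditions prescribe the same value. The limit has four-vertex bounds that are not uniform.
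\end{example}

The last item below is Lachlan's decision problem for coloured graphs. The way it follows from finite boundedness is well known; see \cite{L,C}.

\begin{corollary}\label{cor:effective}~
\begin{enumerate}
\item Every countable ultrahomogeneous coloured graph has finitely many bounds. In particular, there are only countably many such graphs.
\item There is an algorithm that, given $n$, lists the sets of bounds of all countable ultrahomogeneous graphs with $n$ colours.
\item Given finite sets $\mathcal A,\mathcal B$ of finite coloured graphs, one can decide whether some ultrahomogeneous coloured graph embeds every member of $\mathcal A$ and no member of $\mathcal B$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Lemma \ref{lem:flip}, a bound with at least three vertices uses the colours of a single summand in Theorem \ref{thm:main}. Bounds of the sporadic summands have at most ten vertices. A complete graph with $n$ colours is determined by a vector in $\mathbb N^n$. The complete bounds form an antichain, which is finite by Dickson's lemma. The same holds for the null bounds.

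(2) Let $\mathcal F$ be a finite antichain of graphs with at most $m$ vertices each. Suppose that $A+x$ and $A+y$ have no amalgam in $\Forb(\mathcal F)$. This is witnessed by one member of $\mathcal F$ for each value of $xy$, and at most one vertex that prevents the identification of $x$ and $y$. So amalgamation need only be tested for $|A|\le2m$. We run this test on every $\mathcal F$.

(3) Only the colours occurring in $\mathcal A$ are needed. A positive answer is eventually found in the list from (2). In parallel, for each large $N$, search for a hereditary set of graphs with at most $N$ vertices that includes $\mathcal A$, avoids $\mathcal B$, and solves all its amalgamation problems with at most $N$ vertices in total. If these sets exist for all $N$, K\H onig's lemma yields an amalgamation class. So a negative answer is also eventually found.
\end{proof}

\section{IH-homogeneous graphs}\label{sec:IH}

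In this section graphs are uncoloured. Following Adams and Cenzer \cite{AC}, call $H$ \emph{weakly ultrahomogeneous} if $H_A$ is ultrahomogeneous for some finite $A$. Such a graph is determined by $A$ and the coloured graph $H_A$. By Corollary \ref{cor:effective}, the countable ones therefore form a countable family that can be listed effectively.

We show that these graphs represent all IH-homogeneous graphs. The construction adapts the cores of Bodirsky \cite{B} and of Pech and Pech \cite{PP} to IH-homogeneity and named vertices. Cores without named vertices were used in \cite{PPP} to classify homomorphism-homogeneous oriented graphs.

Call a finite partial map between graphs \emph{locally extendable} if it extends to a homomorphism on every finite superset of its domain.

\begin{lemma}\label{lem:compact}
Let $K,L$ be countable graphs, and suppose that all isomorphisms between finite subgraphs of $K$ are locally extendable. Then every locally extendable map from $L$ to $K$ extends to a homomorphism $L\to K$. In particular, $K$ is IH-homogeneous.
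\end{lemma}
\begin{proof}
It suffices to extend such a map $f$ to one more vertex $v$ while keeping it locally extendable. Put $D=\mathrm{dom}(f)\cup\{v\}$. Let $B_1\subseteq B_2\subseteq\cdots$ be finite supersets of $D$ with union $L$, and let $f_i\colon B_i\to K$ be homomorphisms extending $f$. For some $j$ there are infinitely many $i$ such that $f_i(u)\mapsto f_j(u)$, for $u\in D$, is a well-defined isomorphism. Extend it to $f_i[B_i]$ and compose with $f_i$. This shows that $f_j|_D$ is locally extendable.
\end{proof}

Two graphs containing $A$ are \emph{homomorphically equivalent over $A$} if there are homomorphisms in both directions that fix $A$ pointwise.

\begin{theorem}\label{thm:IH}
To each countable IH-homogeneous graph $G$ and finite $A\subseteq G$ one can assign a countable graph $H=H(G,A)$ containing $A$, with the following properties.
\begin{enumerate}
\item $H_A$ is ultrahomogeneous, and so is described by Theorem \ref{thm:main}.
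\item $H$ is IH-homogeneous and homomorphically equivalent to $G$ over $A$, and $\Age(H)\subseteq\Age(G)$.
\item Two such graphs $G,G'$ are homomorphically equivalent over $A$ if and only if $H(G,A)$ and $H(G',A)$ are isomorphic over $A$.
\end{enumerate}
In particular, there are only countably many countable IH-homogeneous graphs containing $A$, up to homomorphic equivalence over $A$.
\end{theorem}
\begin{proof}
Let $M$ be the monoid of endomorphisms of $G$ that fix $A$ pointwise. Call a finite set $B\supseteq A$ \emph{tight} if every member of $M$ is an embedding on $B$. Subsets of a tight set that contain $A$ are tight. Every finite $B\supseteq A$ has a tight image $e[B]$ with $e\in M$: minimise the size of the image, and then maximise its number of edges.

Tight sets have the amalgamation property over $A$. Indeed, let $f$ be an isomorphism between subsets of tight sets $B_1,B_2$ that extends the identity on $A$. Extend $f$ to $e\in M$, and choose $e'\in M$ that maps $e[B_1]\cup B_2$ onto a tight set. Then $e'e$ and $e'$ embed $B_1$ and $B_2$ compatibly in that set. Let $H$ be the Fra\"iss\'e limit of the tight sets, with the vertices of $A$ named. Then (1) holds and $\Age(H)\subseteq\Age(G)$.

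Any embedding $\iota$ of a tight set $Z$ in $H$ over $A$ is locally extendable. To see this, take a finite $B\supseteq Z$ and $e\in M$ with $e[B]$ tight. Embed $e[B]$ in $H$ by a map extending $\iota\circ(e|_Z)^{-1}$, and compose with $e$.

Now let $f$ be an isomorphism between subsets of a finite set $B$ with $A\subseteq B\subseteq H$. Let $j$ be an isomorphism over $A$ from $B$ to a tight set $Z$. Extend $jfj^{-1}$ to an endomorphism $e$ of $G$, and extend $j^{-1}$ to a homomorphism $h\colon Z\cup e[Z]\to H$. Then $hej$ extends $f$ to $B$. By Lemma \ref{lem:compact}, $H$ is IH-homogeneous. The identity on $A$ is locally extendable in both directions between $G$ and $H$, so the same lemma completes the proof of (2).

For (3), let $g\colon G\to G'$ and $g'\colon G'\to G$ be homomorphisms fixing $A$, and let $B$ be tight in $G$. For every endomorphism $e$ of $G'$ fixing $A$, the map $g'eg$ is an embedding on $B$. Hence $g[B]$ is a tight copy of $B$. By symmetry, the two graphs have the same tight sets up to isomorphism over $A$, and so the same limit. The converse follows from (2), and the last assertion from Corollary \ref{cor:effective}.
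\end{proof}

\begin{corollary}
A class of finite graphs is the age of a countable IH-homogeneous graph if and only if it is the union of an increasing sequence of ages of weakly ultrahomogeneous IH-homogeneous graphs.
\end{corollary}
\begin{proof}
Let $G$ be IH-homogeneous and $A\subseteq A'$. If $B$ is tight over $A$, an endomorphism fixing $A'$ that maps $B\cup A'$ onto a set tight over $A'$ is an embedding on $B$. Hence the ages of the graphs $H(G,A)$ increase with $A$. Their union is $\Age(G)$.

Conversely, let $\mathcal C$ be the union of an increasing sequence of ages of IH-homogeneous graphs. It is hereditary and has the joint embedding property. If $B,B'\in\mathcal C$ have a common subgraph $D$, then some $B''\in\mathcal C$ containing $B'$ admits a homomorphism $B\to B''$ fixing $D$, because this holds in each of the ages. By meeting countably many such requirements in turn, we build a graph $G$ of age $\mathcal C$ in which, for each finite $D\subseteq G$, every extension of $D$ in $\mathcal C$ maps homomorphically to $G$ over $D$. All local isomorphisms of $G$ are then locally extendable, and Lemma \ref{lem:compact} applies.
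\end{proof}

\end{document}
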